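\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\INPUT}{\item[\textbf{Input:}]}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}

\title{The Power and Limitations of Sketching from Value Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much do polynomially many evaluations of a set function reveal about all of its other values? We study this question for monotone subadditive and XOS functions on $n$ elements, where the goal is a \emph{sketch}: a short description that approximates the function on every set. Sketches with ratio $\tilde O(\sqrt n)$ exist for both classes and can be found with demand queries. With value queries, the best ratio was only known to lie between $\sqrt n$ and $n$.

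We determine this ratio up to constant factors. For subadditive functions it is $\Theta(n^{2/3}/\log^{1/3}n)$. The lower bound is the first to show that randomized algorithms with value queries lose a polynomial factor against the best sketch. The upper bound breaks the $n^{1-\epsilon}$ barrier that holds for deterministic algorithms, and a ratio of $O(n^{2/3})$ is achievable in polynomial time.

For XOS functions the optimal ratio is $\Theta(\sqrt{n\log n})$, and a deterministic polynomial-time algorithm attains it.
\end{abstract}

\section{Introduction}

A function on the subsets of $n$ elements has $2^n$ values, so an application that needs such a function usually works with a summary. In a combinatorial auction, the function is a bidder's value for bundles of items, and the summary is a bid. In procurement, it is the cost of a collection of tasks, and the summary is a price list. In both cases the summary is prepared before anyone knows which sets will matter, so it should be accurate on all of them.

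A short summary is useful only if it can be found. The most basic way to access a function is to name a set and ask for its value. Goemans, Harvey, Iwata, and Mirrokni~\cite{GHIM09} showed that polynomially many such \emph{value queries} suffice to approximate a monotone submodular function everywhere within a factor $\tilde O(\sqrt n)$. Many valuations and costs are not submodular. A bidder may choose the best of several plans, and a supplier may charge for every truck it sends. Such functions are still subadditive, and they still have short summaries, but the known constructions need a much stronger oracle.

\begin{center}
\emph{How well can a subadditive function be approximated everywhere by evaluating it?}
\end{center}

\paragraph{Sketching from value queries.} Let $N$ be a ground set of size $n$. Every function $f:2^N\to\mathbb{R}_{\ge0}$ in this paper is monotone and satisfies $f(\emptyset)=0$.

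\begin{definition*}
An algorithm \textbf{\emph{$\alpha$-sketches a class $\F$ from value queries}} if, for every $f\in\F$, it makes $\poly(n)$ adaptive value queries to $f$ and outputs a polynomial-size description of a function $\tf$ such that
\[
\Pr\Big[\ \tf(S)\le f(S)\le\alpha\cdot\tf(S)\ \text{ for all } S\subseteq N\ \Big]\ \ge\ \frac23 .
\]
\end{definition*}

Two comments on this definition are in order.
\begin{itemize}
\item The guarantee holds for all sets at once. The sketch therefore remains valid for sets chosen by someone who has seen it.
\item The definition bounds the number of queries, and we state running times separately, counting an operation on real numbers as one step. Our lower bounds hold with no restriction on the running time or on the size of the output.
\end{itemize}

\subsection{Existence and construction of sketches}

A function is \emph{subadditive} if $f(S\cup T)\le f(S)+f(T)$ for all $S,T$. It is \emph{XOS} if it is a pointwise maximum of nonnegative additive functions. Monotone submodular functions are XOS, and XOS functions are subadditive~\cite{LLN06}. For the two larger classes, the existence of sketches is well understood and their construction is not.

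\begin{itemize}
\item \textbf{Existence.} Subadditive functions have sketches with ratio $\tilde O(\sqrt n)$~\cite{BDFKNR12,BCIW12}, and even XOS functions need ratio $\Omega(\sqrt n)$~\cite{BDFKNR12}. These sketches can be computed with \emph{demand queries}, which return a set of maximum profit under given prices~\cite{BDFKNR12,CD17}.

\item \textbf{Value queries.} The values of the singletons give ratio $n$. Badanidiyuru et al.~\cite{BDFKNR12} proved that for subadditive functions no \emph{deterministic} algorithm with polynomially many value queries obtains ratio $n^{1-\epsilon}$. For randomized algorithms, the known lower bounds have exponent $1/2$. To our knowledge, no algorithm with ratio $n^{1-\epsilon}$ was known for either class; see Table~1 of Balcan et al.~\cite{BCIW12}.
\end{itemize}

Is the right exponent $1/2$, as it is with demand queries, or $1$, as it is without randomness?

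\subsection{Main result}

For subadditive functions it is neither.

\begin{theorem*}
The optimal ratio for sketching subadditive functions from value queries is
\[
\Theta\big(n^{2/3}/\log^{1/3}n\big).
\]
\end{theorem*}

More precisely, one algorithm with polynomially many queries attains $O(n^{2/3}/\log^{1/3}n)$, and for each constant $c$, every algorithm with at most $n^c$ queries has ratio $\Omega(n^{2/3}/\log^{1/3}n)$. The constant in the lower bound depends on $c$.

\paragraph{Technical overview.} We build on two ideas that Balkanski, Rubinstein, and Singer~\cite{BRS17} developed for optimization from samples. The first is their approach to hardness. They design \emph{good} and \emph{bad} functions whose values are far apart, make them identical on small sets, and \emph{mask} the difference on large sets. The second is their algorithmic primitive, the expected marginal contribution of an element to a random sample.

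In our lower bound, a single hidden set $R$, of density $p$, is either good or bad. Both versions imitate a reference function that does not depend on $R$. In the good version, each element of $R$ is worth $1$. Masking this requires the reference function to grow at rate about $p$. In the bad version, all of $R$ is worth $O(1)$, so the other elements must supply that growth. They do so up to the fluctuations of $|S\cap R|$, which cause an error of order $p\sqrt{pn\log n}$. A subadditive function can absorb any error of constant size. We may therefore take $p^3n\log n$ to be a constant, and the gap is of order $pn$.

The algorithms use the converse of this observation. If $T$ has low value, then changing the part of a random sample that lies in $T$ has little effect on $f$. Hence the expected marginal contributions of the elements of $T$ have small \emph{Euclidean} norm. One vector of estimates thus gives lower bounds on exponentially many sets, without any diminishing returns property.

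\subsection{Algorithms for sketching}

The algorithm with the optimal ratio makes polynomially many queries, but it takes exponential time. Giving up the logarithmic factor makes it efficient.

\begin{theorem*}
Subadditive functions can be $O(n^{2/3})$-sketched from value queries in polynomial time.
\end{theorem*}

For XOS functions, the same two frameworks give matching bounds with a smaller exponent, and randomness is not needed.

\begin{theorem*}
The optimal ratio for sketching XOS functions from value queries is $\Theta(\sqrt{n\log n})$. It is attained by a deterministic polynomial-time algorithm.
\end{theorem*}

Every subadditive function is within a factor $O(\log n)$ of an XOS function~\cite{D07,BR11}, so the polynomial separation between the two classes may be unexpected. We show that it persists for subadditive functions within a factor $1+\epsilon$ of XOS.

\subsection{Paper organization}

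Section~\ref{s:hardness} contains the lower bounds, and Section~\ref{s:algorithms} the algorithms. Section~\ref{s:robust} treats functions that are close to XOS, and Section~\ref{s:related} reviews further related work. Complete proofs appear in the appendix. We write $f(e)$ for $f(\{e\})$, $\log$ for the binary logarithm, and $H_n=\sum_{i=1}^n1/i$. Throughout, $n$ is sufficiently large.

\section{Hardness of Sketching from Value Queries}
\label{s:hardness}

In Section~\ref{s:framework} we reduce hardness to the construction of functions with three properties. We supply such functions for the subadditive class in Section~\ref{s:lbsub} and for the XOS class in Section~\ref{s:lbxos}.

\subsection{A Framework for Sketching Hardness}
\label{s:framework}

Fix a constant $c\ge1$, and consider algorithms that make at most $n^c$ queries. Set
\[
L:=\lceil(c+2)\log n\rceil\qquad\text{and}\qquad d:=4\lceil c+2\rceil .
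\]
The hidden set $R$ contains each element independently with probability $p$, where $n^{-1/2}\le p\le n^{-1/3}$. Let $\F$ be the class of subadditive functions or the class of XOS functions. Either class contains the monotone submodular functions and is closed under sums and pointwise maxima.

\begin{definition*}
The class $\F$ has a \textbf{\emph{$(p,B)$-gap}} if it contains a function $h$, and a function $h_R$ for each $R\subseteq N$, with the following properties.
\begin{enumerate}
\item \textbf{Masking.} $h(S)\ge2p|S|$ for every $S$.
\item \textbf{Identical on typical sets.} $\Pr_R[h_R(S)\ne h(S)]\le2n^{-c-2}$ for every fixed $S$.
\item \textbf{Low on the hidden set.} $h_R(R)\le B$ for every $R$.
\end{enumerate}
\end{definition*}

The masking property hides $R$ from large queries. To handle small queries, we add the matroid rank functions
\[
m(S):=\min\{|S|,\,L\},\qquad m_R(S):=\min\{|S|,\ |S\setminus R|+d,\ L\},
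\]
a pair of the kind used in~\cite{GHIM09,SF11}. We then define three members of $\F$.
\begin{itemize}
\item \textbf{The reference function} is $f_0(S):=h(S)+m(S)$.
\item \textbf{The good function} is $g_R(S):=\max\{f_0(S),\,|S\cap R|\}$.
\item \textbf{The bad function} is $b_R(S):=h_R(S)+m_R(S)$.
\end{itemize}

\begin{theorem}
\label{t:framework}
If $\F$ has a $(p,B)$-gap, then no algorithm with at most $n^c$ value queries $\alpha$-sketches $\F$ for $\alpha<\frac{pn}{2(B+d)}$.
\end{theorem}

The proof has three parts.
\begin{enumerate}
\item On any fixed set, $g_R$ and $b_R$ both agree with $f_0$, except with probability $4n^{-c-2}$.
\item Hence, with high probability, an algorithm behaves in the same way on all three functions.
\item Since $g_R(R)\ge|R|$ and $b_R(R)\le B+d$, its output is wrong on $R$ for one of $g_R$ and $b_R$.
\end{enumerate}

\subsection{Hardness of Subadditive Functions}
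\label{s:lbsub}

\paragraph{The construction.} Let $p=(48nL)^{-1/3}$, and let $A\ge3$ be a constant. The additive function
\[
\ell_R(S):=\frac{2p}{1-p}\cdot|S\setminus R|
\]
vanishes on $R$ and has expectation $2p|S|$. We correct it so that it \emph{equals} $2p|S|$ on typical sets, and we pay for the correction with the constant $A$. For $S\ne\emptyset$, define
\[
h(S):=A+2p|S|,\qquad h_R(S):=A+\med\big\{\ell_R(S)-1,\ \ 2p|S|,\ \ \ell_R(S)+1\big\},
\]
where $\med$ denotes the median. Both functions are $0$ on the empty set.

\paragraph{Overview of the analysis.} The median preserves monotonicity and moves $\ell_R$ by at most $1$. Subadditivity survives, because the constant $A$ is counted once in $h_R(S\cup T)$ and twice in $h_R(S)+h_R(T)$. The median equals its middle argument unless $|S\cap R|$ deviates from its mean by $\Omega(1/p)$.

\begin{lemma}
\label{l:gapsub}
These functions give a $(p,A+1)$-gap for the class of subadditive functions.
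\end{lemma}

Taking $A=3$ in Theorem~\ref{t:framework} gives the lower bound in our main result.

\begin{theorem}
\label{t:lbsub}
For every constant $c$, any algorithm that $\alpha$-sketches subadditive functions with at most $n^c$ value queries has $\alpha=\Omega(n^{2/3}/\log^{1/3}n)$.
\end{theorem}

\subsection{Hardness of XOS Functions}
\label{s:lbxos}

An XOS function cannot absorb errors in this way, since its value on $R$ is at least the sum of the marginal contributions of elements of $R$ to any one set (Lemma~\ref{l:xosmarg}). We instead use a reference function whose marginal contributions decay, and which gains the same amount each time the size of the set doubles. The number of doublings is the source of the factor $\sqrt{\log n}$.

\paragraph{The construction.} Let $p=\sqrt{\ln n/(8n)}$ and $\varphi(s):=\frac1p\ln\left(1+\frac{ps}{L}\right)$. Define
\[
h(S):=\varphi(|S|),\qquad h_R(S):=\min\big\{\varphi(|S|),\ \varphi(|S\setminus R|)+4\big\}.
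\]

\begin{lemma}
\label{l:gapxos}
These functions give a $(p,4)$-gap for the class of XOS functions.
\end{lemma}

Theorem~\ref{t:framework} now yields the following.

\begin{theorem}
\label{t:lbxos}
For every constant $c$, any algorithm that $\alpha$-sketches XOS functions with at most $n^c$ value queries has $\alpha=\Omega(\sqrt{n\log n})$.
\end{theorem}

\section{Algorithms for Sketching}
\label{s:algorithms}

In Section~\ref{s:peel} we reduce sketching to finding one set whose large subsets all have high value. We then give three ways to find such a set. Each starts from a set of high value and repeatedly discards a part that contributes little. The initial value is too high for everything to be discarded, and what remains has the required property.

\subsection{Sketching via Solid Sets}
\label{s:peel}

\begin{definition*}
Let $\theta>0$ and $\rho\in(0,1]$. A nonempty set $C$ is \textbf{\emph{$(\theta,\rho)$-solid}} if $f(T)>\theta$ for every $T\subseteq C$ with $|T|\ge\rho|C|$. A \textbf{\emph{$(\rho,K)$-finder}} receives $\theta$ and a set $M$ such that $f(M)>K\theta$ and $f(e)\le\theta$ for all $e\in M$. It returns a $(\theta,\rho)$-solid subset of $M$.
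\end{definition*}

Our sketch stores disjoint sets at each scale and compares its argument with them, as does the sketch of Cohavi and Dobzinski~\cite{CD17}. Their construction calls an oracle for cardinality-constrained maximization and an oracle for supporting additive functions. Ours needs only a finder.

\begin{algorithm}[H]
\caption{\textsc{Peel}: a sketch from a $(\rho,K)$-finder.}
\begin{algorithmic}
\FOR{each $\theta=2^jf(e)$ with $e\in N$, $f(e)>0$, and integer $1\le j\le\log n+1$}
\STATE $M\leftarrow\{e'\in N: f(e')\le\theta\}$
\WHILE{$f(M)>K\theta$}
\STATE $C\leftarrow$ the output of the finder on $(\theta,M)$
\STATE record the pair $(\theta,C)$ and set $M\leftarrow M\setminus C$
\ENDWHILE
\ENDFOR
\RETURN the values $f(e)$ for $e\in N$, and the recorded pairs
\end{algorithmic}
\end{algorithm}

The output describes the function
\[
\tf(S):=\max\Big(\{0\}\ \cup\ \{f(e):e\in S\}\ \cup\ \{\theta:(\theta,C)\text{ is recorded and }|S\cap C|\ge\rho|C|\}\Big).
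\]
It consists of $n$ values and $O(n^2\log^2n)$ further bits, and $\tf$ can be evaluated in polynomial time. If a randomized finder reports failure, \textsc{Peel} stops.

\begin{lemma}
\label{l:peel}
Let $f$ be subadditive. \textsc{Peel} makes at most $n^2(\log n+1)$ calls to the finder. If all of them succeed, then $\tf(S)\le f(S)\le2(\rho n+K)\,\tf(S)$ for every $S$.
\end{lemma}

The idea is that a set with $\tf(S)<\theta$ has at most $\rho n$ elements in the sets recorded at scale $\theta$. The rest of $S$ lies in a set of value at most $K\theta$.

\subsection{Solid Sets via Expected Marginal Contributions}
\label{s:marginal}

For $x\in[0,1]^N$, let $Q\sim x$ be a random set that contains each $e$ independently with probability $x_e$. Let $F(x):=\E_{Q\sim x}[f(Q)]$, and let
\[
v_e(x):=\E_{Q\sim x}\big[f(Q\cup\{e\})-f(Q\setminus\{e\})\big]
\]
be the expected marginal contribution of $e$. In~\cite{BRS17}, these quantities are estimated from samples and analyzed using submodularity. For subadditive functions we use the following consequence of Bessel's inequality.

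\begin{lemma}
\label{l:bessel}
If $f$ is subadditive, then for every $x\in[0,1]^N$ and $T\subseteq N$,
\[
\sum_{e\in T}x_e(1-x_e)\,v_e(x)^2\ \le\ \frac{f(T)^2}{4}.
\]
\end{lemma}

\paragraph{The algorithm.} We look for a distribution under which every element of the support makes a large contribution to this sum.

\begin{algorithm}[H]
\caption{\textsc{Halve}: a polynomial-time finder for subadditive functions.}
\begin{algorithmic}
\INPUT $\theta$ and $M$
\STATE $x_e\leftarrow1/2$ for $e\in M$, and $x_e\leftarrow0$ otherwise
\WHILE{$C:=\supp(x)$ is nonempty}
\STATE for each $e\in C$, let $\hat v_e$ be the average of $f(Q\cup\{e\})-f(Q\setminus\{e\})$ over $n^2$ fresh samples $Q\sim x$
\IF{some $e\in C$ has $\hat v_e\le2\theta/\sqrt{\rho|C|x_e}$}
\STATE for one such $e$, set $x_e\leftarrow x_e/2$; if now $x_e<1/n$, set $x_e\leftarrow0$
\ELSE
\RETURN $C$
\ENDIF
\ENDWHILE
\RETURN failure
\end{algorithmic}
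\end{algorithm}

\paragraph{Analysis of the algorithm.} A returned set is solid by Lemma~\ref{l:bessel}. Halving $x_e$ lowers $F$ by $O(\theta\sqrt{x_e/(\rho|C|)})$. These losses form a geometric series for each element, and they add up to $O(\theta\sqrt{n/\rho})$ over all elements.

\begin{lemma}
\label{l:halve}
For subadditive $f$, \textsc{Halve} is a $(\rho,17\sqrt{n/\rho})$-finder with failure probability at most $e^{-n}$. It runs in polynomial time.
\end{lemma}

We apply Lemma~\ref{l:peel} with $\rho=n^{-1/3}$ and take a union bound over the calls.

\begin{theorem}
\label{t:ubpoly}
Subadditive functions can be $36n^{2/3}$-sketched from value queries in polynomial time.
\end{theorem}

\subsection{A Tight Approximation for Subadditive Functions}
\label{s:tight}

The vector of marginal contributions describes $F$ at a single point. Polynomially many samples describe it in a whole neighborhood, since they can be reweighted to imitate nearby distributions. This was exploited in parallel convex optimization~\cite{BJLLS19}. Here it allows larger steps and saves the remaining logarithmic factor.

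\paragraph{The distributions.} For $u\in[0,1/2]^N$, let $G(u):=F\big((u_e^2)_{e\in N}\big)$, and let $\tau:=(\ln n)/6$. Given $u$, put
\[
C:=\supp(u),\qquad k:=\lceil\rho|C|\rceil,\qquad t:=\sqrt{\tau/k}.
\]
For $T\subseteq C$, define $u^T$ by replacing $u_e$ with $\max\{0,u_e-t\}$ for each $e\in T$. In particular $u^\emptyset=u$.

\begin{lemma}
\label{l:reweight}
Suppose $f$ is subadditive and $f(e)\le\theta$ for all $e\in C$. From $O(n^4)$ value queries one can compute numbers $\hat G_T$ such that, with probability at least $1-e^{-2n}$,
\[
|\hat G_T-G(u^T)|\le\theta\qquad\text{for all }T\subseteq C\text{ with }|T|\le k.
\]
\end{lemma}

\begin{algorithm}[H]
\caption{\textsc{Reweight}: a query-efficient finder for subadditive functions.}
\begin{algorithmic}
\INPUT $\theta$ and $M$
\STATE $u_e\leftarrow1/2$ for $e\in M$, and $u_e\leftarrow0$ otherwise
\WHILE{$C:=\supp(u)$ is nonempty}
\STATE compute $k$, $t$, and the estimates $\hat G_T$ of Lemma~\ref{l:reweight}, using fresh samples
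\IF{some $T\subseteq C$ with $|T|=k$ has $\hat G_\emptyset-\hat G_T\le3\theta$}
\STATE for one such $T$, set $u\leftarrow u^T$
\ELSE
\RETURN $C$
\ENDIF
\ENDWHILE
\RETURN failure
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis of the algorithm.} Any set of size $k$ and value at most $\theta$ passes the test, so a returned set is solid. Each update lowers $G$ by at most $5\theta$, and a charging argument bounds the number of updates by
\[
\Lambda:=\sqrt{\frac{n}{\tau\rho}}+\frac{H_n}{\rho}.
\]

\begin{lemma}
\label{l:reweightfinder}
For subadditive $f$, \textsc{Reweight} is a $(\rho,20\Lambda)$-finder with failure probability at most $e^{-n}$. For $\rho\ge1/n$ it makes polynomially many queries.
\end{lemma}

With $\rho=(\tau n)^{-1/3}$, both $\rho n$ and $\sqrt{n/(\tau\rho)}$ equal $n^{2/3}\tau^{-1/3}$, and $H_n/\rho$ is of lower order. Lemma~\ref{l:peel} then gives a bound that matches Theorem~\ref{t:lbsub}.

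\begin{theorem}
\label{t:ubtight}
Subadditive functions can be $O(n^{2/3}/\log^{1/3}n)$-sketched from value queries.
\end{theorem}

\subsection{XOS Functions}
\label{s:xos}

For XOS functions, marginal contributions to a single set can replace expected ones, and their sum can replace the Euclidean norm. The next inequality is known, and is used for example in the design of contracts~\cite{DEFK23}.

\begin{lemma}
\label{l:xosmarg}
If $f$ is XOS and $T\subseteq C$, then $\sum_{e\in T}\big(f(C)-f(C\setminus\{e\})\big)\le f(T)$.
\end{lemma}

\begin{algorithm}[H]
\caption{\textsc{Prune}: a deterministic finder for XOS functions.}
\begin{algorithmic}
\INPUT $\theta$ and $M$
\STATE $C\leftarrow M$
\WHILE{some $e\in C$ has $f(C)-f(C\setminus\{e\})\le\theta/(\rho|C|)$}
\STATE remove one such $e$ from $C$
\ENDWHILE
\RETURN $C$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{l:prune}
For XOS $f$, \textsc{Prune} is a $(\rho,H_n/\rho)$-finder that makes $O(n^2)$ queries.
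\end{lemma}

Lemma~\ref{l:peel} with $\rho=\sqrt{H_n/n}$ gives a bound that matches Theorem~\ref{t:lbxos}.

\begin{theorem}
\label{t:ubxos}
XOS functions can be $4\sqrt{nH_n}$-sketched from value queries by a deterministic polynomial-time algorithm.
\end{theorem}

\section{Robustness}
\label{s:robust}

Earlier sketches for subadditive functions pass through a nearby XOS function and lose only a logarithmic factor. Could a more careful version of Theorem~\ref{t:ubxos} tolerate at least a small deviation from XOS? Say that $f$ is \emph{$\epsilon$-close to XOS} if some XOS function $f'$ satisfies $f'\le f\le(1+\epsilon)f'$ on all sets. The construction of Section~\ref{s:lbsub}, with a larger constant $A$, shows that it could not.

\begin{corollary}
\label{c:robust}
For every constant $\epsilon>0$, the optimal ratio for sketching from value queries the subadditive functions that are $\epsilon$-close to XOS is $\Theta(n^{2/3}/\log^{1/3}n)$.
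\end{corollary}

Thus the exponent drops from $2/3$ to $1/2$ only when the deviation from XOS vanishes with $n$.

\section{Additional related work}
\label{s:related}

\paragraph{Approximating submodular functions everywhere.} Goemans et al.~\cite{GHIM09} obtain ratio $O(\sqrt n\log n)$ for monotone submodular functions by computing an approximate John ellipsoid of the associated polymatroid. Cohavi and Dobzinski~\cite{CD17} obtain $\tilde O(\sqrt n)$ combinatorially and with fewer queries. Svitkina and Fleischer~\cite{SF11} prove a lower bound of $\Omega(\sqrt{n/\log n})$ for value queries.

\paragraph{Lower bounds from hidden sets.} The lower bounds of~\cite{GHIM09,SF11} hide a set of low value, and the lower bounds for welfare maximization of Mirrokni, Schapira, and Vondr\'ak~\cite{MSV08} hide sets of high value. Each of these gives exponent $1/2$. We compare a good and a bad version of the same set, following~\cite{BRS17}. In that paper the algorithm receives samples and may learn the partition underlying the construction. An algorithm with adaptive queries would simply evaluate each part, so our construction must hide the set as well as its label.

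\paragraph{Other models of learning.} Balcan and Harvey~\cite{BH18} introduced the \texttt{PMAC} model, in which the approximation must hold on most sets drawn from the training distribution. In that model, XOS and subadditive functions have optimal ratio $\tilde\Theta(\sqrt n)$~\cite{BCIW12}. \v{C}ern\'y et al.~\cite{CSUC26} study the choice of value queries to a subadditive function when the error is measured additively.

\newpage
\appendix
\section*{Appendix}

\section{Hardness of Sketching}

\subsection*{A Framework for Sketching Hardness}

The function $m$ is the rank function of a uniform matroid. The function $m_R$ is the truncation at $L$ of the partition matroid rank function $|S\setminus R|+\min\{|S\cap R|,d\}$. Both are monotone submodular, so $f_0$, $g_R$, and $b_R$ belong to $\F$. We first show that a fixed query does not distinguish them.

\begin{lemma}
\label{l:tail}
For every fixed $S$, $\Pr_R\big[\,|S\cap R|>2p|S|+L\,\big]\le n^{-c-2}$.
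\end{lemma}
\begin{proof}
We have $\E[2^{|S\cap R|}]=(1+p)^{|S|}\le2^{2p|S|}$. By Markov's inequality, the probability is at most $2^{-L}\le n^{-c-2}$.
\end{proof}

\begin{lemma}
\label{l:agree}
For every fixed $S$, $\Pr_R\big[\,g_R(S)=b_R(S)=f_0(S)\,\big]\ge1-4n^{-c-2}$.
\end{lemma}
\begin{proof}
Consider the good function. If $|S|\le L$, then $|S\cap R|\le|S|=m(S)\le f_0(S)$, so $g_R(S)=f_0(S)$. If $|S|>L$, the masking property gives $f_0(S)\ge2p|S|+L$. By Lemma~\ref{l:tail}, $g_R(S)=f_0(S)$ except with probability $n^{-c-2}$.

Now consider the bad function. Fix $S'\subseteq S$ of size $m(S)\le L$. If $m_R(S)\ne m(S)$, then
\[
|S'\setminus R|+d\le|S\setminus R|+d<|S'|,
\]
so $|S'\cap R|>d$. Since $p\le n^{-1/3}$, we have $Lp\le n^{-1/4}$ for large $n$. This event therefore has probability at most
\[
\binom Ld p^d\le(Lp)^d\le n^{-d/4}\le n^{-c-2}.
\]
Finally, $h_R(S)\ne h(S)$ with probability at most $2n^{-c-2}$. A union bound over the three events completes the proof.
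\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:framework}]
Fix the random bits of the algorithm and run it on $f_0$. This determines at most $n^c$ queries and an output $\tf$, none of which depends on $R$. Let $\mathcal{E}$ be the event that $|R|\ge pn/2$ and that $g_R$ and $b_R$ agree with $f_0$ on all of these queries. By the Chernoff bound and Lemma~\ref{l:agree},
\[
\Pr_R[\mathcal{E}]\ge1-e^{-pn/8}-4n^{-2}=1-o(1).
\]

Suppose $\mathcal{E}$ occurs. By induction on the queries, the algorithm outputs the same $\tf$ on $g_R$ and on $b_R$. If $\tf$ had ratio $\alpha$ for both functions, then
\[
\frac{pn}{2}\le g_R(R)\le\alpha\,\tf(R)\le\alpha\,b_R(R)\le\alpha\,(B+d),
\]
contrary to the assumption on $\alpha$. So the algorithm fails on at least one of them.

Averaging over $R$ and the random bits, the success probabilities on $g_R$ and on $b_R$ sum to at most $1+o(1)$. Hence on some fixed function in $\F$ the algorithm succeeds with probability at most $1/2+o(1)<2/3$.
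\end{proof}

\subsection*{Hardness of Subadditive Functions}

\begin{proof}[Proof of Lemma~\ref{l:gapsub}]
For large $n$, the value $p=(48nL)^{-1/3}$ lies between $n^{-1/2}$ and $n^{-1/3}$.

\emph{Membership in the class.} The function $h$ is monotone submodular. For nonempty $S$,
\begin{equation}
\label{e:sandwich}
\ell_R(S)+A-1\ \le\ h_R(S)\ \le\ \ell_R(S)+A+1 .
\end{equation}
In particular $h_R$ is nonnegative. The median is nondecreasing in each argument, and its three arguments are monotone in $S$, so $h_R$ is monotone. For nonempty $S$ and $T$, inequality~\eqref{e:sandwich} and $A+1\le2(A-1)$ give
\[
h_R(S\cup T)\le\ell_R(S)+\ell_R(T)+2(A-1)\le h_R(S)+h_R(T).
\]
Subadditivity is immediate when $S$ or $T$ is empty.

\emph{Masking, and low on the hidden set.} Masking holds by the definition of $h$. Since $\ell_R(R)=0$, inequality~\eqref{e:sandwich} gives $h_R(R)\le A+1$.

\emph{Identical on typical sets.} Let $s=|S|\ge1$ and $y=|S\cap R|$. Then
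\[
2ps-\ell_R(S)=\frac{2p}{1-p}\,(y-ps).
\]
If $|y-ps|\le\lambda:=1/(4p)$, this difference is at most $1$ in absolute value, and so $h_R(S)=h(S)$. The variable $y$ is a sum of independent indicators with variance at most $pn$, and $\lambda\le pn$ because $p\ge n^{-1/2}$. By Bernstein's inequality,
\[
\Pr\big[\,|y-ps|>\lambda\,\big]\le2\exp\left(-\frac{\lambda^2}{2pn+2\lambda/3}\right)\le2\exp\left(-\frac1{48p^3n}\right)=2e^{-L}\le2n^{-c-2}.\qedhere
\]
\end{proof}

With $A=3$, the threshold in Theorem~\ref{t:framework} is $n^{2/3}/\big(2(d+4)(48L)^{1/3}\big)$. This proves Theorem~\ref{t:lbsub}.

\subsection*{Hardness of XOS Functions}

\begin{proof}[Proof of Lemma~\ref{l:gapxos}]
For large $n$, the value $p=\sqrt{\ln n/(8n)}$ lies between $n^{-1/2}$ and $n^{-1/3}$. The function $\varphi$ is increasing and concave, with $\varphi(0)=0$ and $\varphi'(s)=1/(L+ps)$.

\emph{Membership in the class.} The function $h$ is monotone submodular. To show that $h_R$ is XOS, we give for each $S$ a nonnegative additive function that is at most $h_R$ everywhere and equals $h_R$ on $S$.

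List the elements of $S$ with those of $S\setminus R$ first. Give the $i$-th element weight $\varphi(i)-\varphi(i-1)$, and give elements outside $S$ weight $0$. Call these weights $a$. They are nonincreasing along the list, so $a(T)\le\varphi(|T|)$ for every $T$. Moreover,
\[
a(S\setminus R)=\varphi(|S\setminus R|),\qquad a(S\cap R)=\varphi(|S|)-\varphi(|S\setminus R|).
\]
If $a(S\cap R)>4$, scale down the weights on $S\cap R$ so that they sum to $4$. The resulting weights $a'$ satisfy $a'(S)=h_R(S)$. For every $T$ they satisfy both $a'(T)\le\varphi(|T|)$ and
\[
a'(T)\le a(T\setminus R)+4\le\varphi(|T\setminus R|)+4 .
\]
Hence $a'\le h_R$.

\emph{Masking.} For large $n$ we have $pn/L\ge n^{1/4}$, so $\varphi(n)\ge(\ln n)/(4p)=2pn$. By concavity, $\varphi(s)\ge(s/n)\varphi(n)\ge2ps$ for $0\le s\le n$.

\emph{Identical on typical sets.} Let $s=|S|$ and $y=|S\cap R|$. By Lemma~\ref{l:tail}, $y\le2ps+L$ except with probability $n^{-c-2}$. In that case, since $p\le1/4$,
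\[
L+p(s-y)\ge(1-p)L+(1-2p)ps\ge\frac{L+ps}{2}.
\]
By concavity,
\[
\varphi(s)-\varphi(s-y)\le y\,\varphi'(s-y)\le\frac{2(2ps+L)}{L+ps}\le4,
\]
and so $h_R(S)=h(S)$.

\emph{Low on the hidden set.} We have $h_R(R)\le\varphi(0)+4=4$.
\end{proof}

The threshold in Theorem~\ref{t:framework} is $\sqrt{n\ln n/8}\,/\,(2(d+4))$. This proves Theorem~\ref{t:lbxos}.

\section{Algorithms for Sketching}

\subsection*{Sketching via Solid Sets}

\begin{proof}[Proof of Lemma~\ref{l:peel}]
There are at most $n(\log n+1)$ scales $\theta$. Each call removes a nonempty set from $M$, so there are at most $n$ calls per scale.

If $(\theta,C)$ is recorded and $|S\cap C|\ge\rho|C|$, then $f(S)\ge f(S\cap C)>\theta$, because $C$ is solid. Also $f(S)\ge f(e)$ for $e\in S$. Hence $\tf(S)\le f(S)$.

For the other inequality we may assume $f(S)>0$. Then $a:=\max_{e\in S}f(e)$ is positive, and
\[
a\le\tf(S)\le f(S)\le na .
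\]
Let $j\ge1$ be the smallest integer for which $\theta:=2^ja$ exceeds $\tf(S)$. Then $2^{j-1}a\le\tf(S)\le na$. So $j\le\log n+1$, which means that $\theta$ is one of the scales, and $\theta\le2\tf(S)$.

Let $C_1,\dots,C_r$ be the disjoint sets recorded in the iteration for $\theta$, and let $M$ be the set left at its end, so that $f(M)\le K\theta$. Every element of $S$ has value at most $\theta$, so $S\subseteq M\cup C_1\cup\dots\cup C_r$. Since $\tf(S)<\theta$, we have $|S\cap C_i|<\rho|C_i|$ for each $i$. By subadditivity,
\[
f(S)\le f(M)+\theta\sum_{i=1}^r|S\cap C_i|\le(K+\rho n)\,\theta\le2(K+\rho n)\,\tf(S).\qedhere
\]
\end{proof}

\subsection*{Solid Sets via Expected Marginal Contributions}

We use three elementary facts about a monotone subadditive function.
\begin{enumerate}
\item[(F1)] For all sets $Q$ and $T$, $\ 0\le f(Q)-f(Q\setminus T)\le f(T)$.
\item[(F2)] The function $F$ is affine in each coordinate $x_e$, with slope $v_e(x)$. This slope does not depend on $x_e$, and by (F1) it lies in $[0,f(e)]$.
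\item[(F3)] If $q$ is a positive integer and $x$ equals $1/q$ on $M$ and $0$ elsewhere, then $F(x)\ge f(M)/q$. Indeed, color each element of $M$ with one of $q$ colors, independently and uniformly. Each color class is distributed as $Q\sim x$, and the values of the classes sum to at least $f(M)$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{l:bessel}]
Let $Q\sim x$ and $Y:=f(Q)-f(Q\setminus T)$. By (F1), $Y\in[0,f(T)]$, so $\mathbf{Var}[Y]\le f(T)^2/4$.

Elements with $x_e\in\{0,1\}$ contribute nothing to the sum. For every other $e\in T$, let
\[
\sigma_e:=\sqrt{x_e(1-x_e)},\qquad Z_e:=\frac{\mathbf{1}[e\in Q]-x_e}{\sigma_e}.
\]
The variables $Z_e$ are orthonormal and have mean zero. For $e\in T$, the set $Q\setminus T$ is independent of $Z_e$. Therefore
\[
\E[YZ_e]=\E[f(Q)Z_e]=\frac{x_e(1-x_e)}{\sigma_e}\Big(\E[f(Q\cup\{e\})]-\E[f(Q\setminus\{e\})]\Big)=\sigma_e\,v_e(x).
\]
Bessel's inequality, applied to $Y-\E[Y]$, gives $\sum_{e\in T}\sigma_e^2\,v_e(x)^2\le\mathbf{Var}[Y]$.
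\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:halve}]
Each coordinate is halved at most $\log n+1$ times, so there are $O(n\log n)$ iterations and the running time is polynomial.

Each estimate is an average of $n^2$ independent values in $[0,\theta]$. By Hoeffding's inequality, its error exceeds $\theta/\sqrt n$ with probability at most $2e^{-2n}$, whatever happened in earlier iterations. By a union bound, with probability at least $1-e^{-n}$ every estimate satisfies
\begin{equation}
\label{e:accurate}
|\hat v_e-v_e(x)|\le\frac{\theta}{\sqrt n}\le\frac{\theta}{\sqrt{\rho|C|x_e}} .
\end{equation}
We assume this from now on.

\emph{A returned set is solid.} If $C$ is returned, then~\eqref{e:accurate} gives $v_e(x)>\theta/\sqrt{\rho|C|x_e}$ for every $e\in C$. Since $x_e\le1/2$,
\[
x_e(1-x_e)\,v_e(x)^2>\frac{\theta^2}{2\rho|C|}.
\]
For $T\subseteq C$ with $|T|\ge\rho|C|$, Lemma~\ref{l:bessel} gives $f(T)^2/4>\theta^2/2$. So $f(T)>\theta$.

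\emph{The algorithm returns a set.} Suppose instead that the support becomes empty. Number the elements $e_1,\dots,e_{|M|}$ of $M$ in the reverse of the order in which they leave the support. As long as $e_i$ is in the support, $|C|\ge i$.

When the coordinate of $e_i$ is halved from the value $2^{-j}$, inequality~\eqref{e:accurate} gives $v_{e_i}(x)\le3\theta\cdot2^{j/2}/\sqrt{\rho i}$. By (F2), $F$ drops by
\[
2^{-j-1}\,v_{e_i}(x)\le\frac{3\theta}{2\sqrt{\rho i}}\cdot2^{-j/2}.
\]
Setting a coordinate below $1/n$ to zero lowers $F$ by at most $\theta/n$. We have $\sum_{j\ge1}2^{-j/2}<5/2$ and $\sum_{i\le n}i^{-1/2}\le2\sqrt n$. So the total drop is at most
\[
\frac{15}{2}\,\theta\sqrt{n/\rho}+\theta\ \le\ \frac{17}{2}\,\theta\sqrt{n/\rho}.
\]
The final value of $F$ is $0$, and by (F3) its initial value is at least $f(M)/2$. Hence $f(M)\le17\theta\sqrt{n/\rho}$, which contradicts the condition on the input.
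\end{proof}

For $\rho=n^{-1/3}$, the ratio in Lemma~\ref{l:peel} is $2(n^{2/3}+17n^{2/3})=36n^{2/3}$. All calls succeed with probability at least $1-n^2(\log n+1)e^{-n}$. This proves Theorem~\ref{t:ubpoly}.

\subsection*{A Tight Approximation for Subadditive Functions}

\begin{proof}[Proof of Lemma~\ref{l:reweight}]
Let $x_e=u_e^2$. We draw $24n$ groups of $4n^3$ independent samples $Q\sim x$ and query $f$ on each sample. These queries serve for all sets $T$.

Fix $T\subseteq C$ with $|T|\le k$, and let $x'_e=(u^T_e)^2$. Since $0<x_e\le1/4$ on $C$, the likelihood ratio
\[
W_T(Q):=\prod_{e\in T\cap Q}\frac{x'_e}{x_e}\ \prod_{e\in T\setminus Q}\frac{1-x'_e}{1-x_e}
\]
is well defined, and $\E_{Q\sim x}[W_T(Q)f(Q)]=G(u^T)$. For $e\in T$ we have
\[
0\le x_e-x'_e=(u_e-u_e^T)(u_e+u^T_e)\le2tu_e .
\]
By independence,
\[
\E[W_T(Q)^2]=\prod_{e\in T}\left(1+\frac{(x_e-x'_e)^2}{x_e(1-x_e)}\right)\le\left(1+\frac{16t^2}{3}\right)^{k}\le e^{6kt^2}=e^{6\tau}=n .
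\]
Subadditivity gives $f(Q)\le n\theta$, so $W_T(Q)f(Q)$ has variance at most $n^3\theta^2$. By Chebyshev's inequality, its average over one group is within $\theta$ of $G(u^T)$ with probability at least $3/4$.

Let $\hat G_T$ be a median of the $24n$ group averages. Its error exceeds $\theta$ only if at least half of the averages have such an error. By Hoeffding's inequality, this has probability at most $e^{-24n/8}=e^{-3n}$. A union bound over at most $2^n$ sets $T$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:reweightfinder}]
\emph{The number of updates.} This part holds whether or not the estimates are accurate. An update lowers each coordinate in $T$ by at least $\sqrt{\tau/n}$ or sets it to zero, so the algorithm terminates. For each update, charge $1/k$ to each of the $k$ elements of $T$. The total charge equals the number of updates.

Number the elements $e_1,\dots,e_{|M|}$ of $M$ in the reverse of the order in which they leave the support. Elements that never leave come first, and ties are broken arbitrarily. At the start of any update that involves $e_i$, the elements $e_1,\dots,e_i$ are all in the support, so $k\ge\rho i$.

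An update that involves $e_i$ and leaves its coordinate positive lowers that coordinate by exactly $t=\sqrt{\tau/k}$. The charge to $e_i$ is
\[
\frac1k=\frac{t}{\sqrt{\tau k}}\le\frac{t}{\sqrt{\tau\rho i}} .
\]
The values of $t$ in these updates sum to at most $1/2$. At most one further update involves $e_i$, and it charges at most $1/(\rho i)$. The number of updates is therefore at most
\[
\sum_{i=1}^{n}\left(\frac{1}{2\sqrt{\tau\rho i}}+\frac1{\rho i}\right)\le\sqrt{\frac n{\tau\rho}}+\frac{H_n}{\rho}=\Lambda .
\]
For $\rho\ge1/n$ this is polynomial, and so is the number of queries. For every $\rho$, the first observation above bounds the number of iterations by $O(n^{3/2})$. By Lemma~\ref{l:reweight} and a union bound, all estimates have error at most $\theta$ with probability at least $1-e^{-n}$. We assume this from now on.

\emph{A returned set is solid.} The distributions given by $u$ and $u^T$ agree outside $T$. By (F1), both $G(u)$ and $G(u^T)$ lie in the interval of length $f(T)$ whose left endpoint is $\E[f(Q\setminus T)]$. Hence
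\[
G(u)-G(u^T)\le f(T).
\]
If $C$ is returned, then every $T\subseteq C$ of size $k$ has $\hat G_\emptyset-\hat G_T>3\theta$, and so $f(T)\ge G(u)-G(u^T)>\theta$. Every subset of $C$ with at least $\rho|C|$ elements contains such a set $T$. So $C$ is solid by monotonicity.

\emph{The algorithm returns a set.} By (F3), the initial value of $G$ is at least $f(M)/4>5\Lambda\theta$. Each of the at most $\Lambda$ updates lowers $G$ by at most $5\theta$. So $G$ stays positive, and the support never becomes empty.
\end{proof}

For $\rho=(\tau n)^{-1/3}$, the ratio in Lemma~\ref{l:peel} is
\[
2(\rho n+20\Lambda)=42\,n^{2/3}\tau^{-1/3}+40H_n(\tau n)^{1/3}=O\big(n^{2/3}/\log^{1/3}n\big).
\]
As before, all calls succeed with probability at least $1-n^2(\log n+1)e^{-n}$. This proves Theorem~\ref{t:ubtight}.

\subsection*{XOS Functions}

\begin{proof}[Proof of Lemma~\ref{l:xosmarg}]
Let $a$ be an additive function with $a\le f$ and $a(C)=f(C)$. For $e\in C$,
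\[
f(C)-f(C\setminus\{e\})\le a(C)-a(C\setminus\{e\})=a(e).
\]
Summing over $e\in T$ gives at most $a(T)\le f(T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:prune}]
There are at most $n$ removals, and each test of the loop condition takes at most $n+1$ queries. Removing an element from a set of size $i$ lowers its value by at most $\theta/(\rho i)$. If all elements were removed, we would have $f(M)\le\theta H_n/\rho$, which contradicts the condition on the input. So the returned set $C$ is nonempty.

Every $e\in C$ satisfies $f(C)-f(C\setminus\{e\})>\theta/(\rho|C|)$. By Lemma~\ref{l:xosmarg}, every $T\subseteq C$ with $|T|\ge\rho|C|$ has $f(T)>\theta$.
\end{proof}

For $\rho=\sqrt{H_n/n}$, the ratio in Lemma~\ref{l:peel} is $2(\rho n+H_n/\rho)=4\sqrt{nH_n}$. This proves Theorem~\ref{t:ubxos}.

\section{Robustness}

\begin{proof}[Proof of Corollary~\ref{c:robust}]
The upper bound is Theorem~\ref{t:ubtight}. For the lower bound, use Lemma~\ref{l:gapsub} with $A=\max\{3,\,1+2/\epsilon\}$.

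The function $f_0$ is monotone submodular, so $f_0$ and $g_R$ are XOS. The function
\[
b'_R(S):=(A-1)\cdot\mathbf{1}[S\ne\emptyset]+\ell_R(S)+m_R(S)
\]
is also monotone submodular, and~\eqref{e:sandwich} gives
\[
b'_R\le b_R\le\frac{A+1}{A-1}\,b'_R\le(1+\epsilon)\,b'_R .
\]
So all three functions are subadditive and $\epsilon$-close to XOS. The proof of Theorem~\ref{t:framework} runs the algorithm only on these functions. It therefore rules out every ratio below $pn/(2(A+1+d))=\Omega(n^{2/3}/\log^{1/3}n)$.
\end{proof}

\section{Discussion}

\paragraph{Running time.} \textsc{Reweight} searches over exponentially many sets $T$, although it makes few queries. We do not know whether the ratio $O(n^{2/3}/\log^{1/3}n)$ can be reached in polynomial time. Theorem~\ref{t:ubpoly} is within a factor $O(\log^{1/3}n)$ of it.

\paragraph{Fewer queries and fewer rounds.} We have not optimized the number of queries, and all three finders are highly sequential. It would be interesting to know which ratios are possible with nearly linearly many queries, or with a single non-adaptive batch.

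\end{document}
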